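\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Dom}{\mathsf D}
\newcommand{\calL}{\mathscr L}
\newcommand{\one}{\mathbf 1}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{$\g$-Stability and the geometry of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maximal regularity passes from Hilbert spaces to Banach spaces when boundedness of the resolvent is replaced by $\g$-boundedness. We determine what the same replacement achieves for exponential stability on spaces $X$ that are isomorphic to $\ell^r(X)$ for some $1\le r<\infty$. The $\g$-bounded Gearhart--Pr\"uss theorem holds on such a space if and only if it is isomorphic to a Hilbert space. If $X$ is $K$-convex, the smoothness of the initial values that is needed for decay is exactly $1/p_X-1/q_X$, where $p_X$ and $q_X$ are the type and cotype indices of $X$. Corresponding results follow for invariant measures of stochastic evolution equations.
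\end{abstract}

\maketitle

\section{Introduction}

Exponential stability of a linear evolution equation is usually verified through resolvent estimates. Let $-A$ generate a $C_0$-semigroup $S$ on a Banach space $X$. When $X$ is a Hilbert space, the theorem of Gearhart \cite{Ge} and Pr\"uss \cite{Pr} says that $\|S(t)\|$ decays exponentially if and only if the family
\begin{equation}\label{eq:family}
\{(\lambda+A)^{-1}:\ \Re\lambda\ge0\}
\end{equation}
exists and is bounded. Like the Hilbert space theorem on maximal regularity, this rests on Plancherel's identity, and both results fail in general Banach spaces (see \cite{ABHN} and \cite{KL}).

For maximal regularity the remedy is well understood. Weis \cite{We01} showed that in UMD spaces it suffices to replace bounded families by $R$-bounded ones. Van Neerven, Veraar and Weis \cite{NVW} then removed all restrictions on $X$ by working in the square function space $\g(\R_+;X)$, where Plancherel's identity is available and $\g$-bounded functions are Fourier multipliers. They also showed that in UMD spaces this maximal $\g$-regularity is equivalent to maximal $L^p$-regularity \cite[Corollary 3.7]{NVW}.

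One would like to know in which spaces the same remedy works for stability. Call $S$ {\em $\g$-stable} if the family \eqref{eq:family} is $\g$-bounded. Exponentially stable semigroups are $\g$-stable, and $\g$-stable semigroups satisfy
\begin{equation}\label{eq:conv-intro}
\|S*f\|_{\g(\R_+;X)}\le C\|f\|_{\g(\R_+;X)},
\end{equation}
an estimate whose $L^p$-version characterises exponential stability. The notion also arises for stochastic equations: by results of van Neerven and Weis \cite{NW} and of Haak, van Neerven and Veraar \cite{HNV}, $S$ is $\g$-stable whenever $dU+AU\,dt=x\,dW$ has an invariant measure for every $x\in X$. The best general decay result is due to van Neerven \cite{Ne}; see also \cite{Ro,RV}. If $X$ has type $p$ and cotype $q$, the orbits of a $\g$-stable semigroup decay exponentially for initial values in the fractional domain of order $\frac1p-\frac1q$. An example of Arendt \cite{Ar} shows that smoothness is really lost on certain function spaces. That example depends on positivity and on a particular dilation structure, and it does not say what happens on other spaces.

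In this paper we answer the question for the spaces $X$ that contain a complemented copy of $\ell^r(X)$ for some $r\in[1,\infty)$. Among them are $\ell^r(E)$ and $L^r(0,1;E)$ for an arbitrary Banach space $E$. Our first result, Theorem \ref{thm:hilbert}, is that {\em $\g$-stability implies exponential stability on such a space only if it is isomorphic to a Hilbert space.} On every other one there is a bounded semigroup for which \eqref{eq:family} is $R$-bounded and $\|S(t)\|\ge1$ for all $t$. No geometric assumption is made, and the Euclidean distortion of the $n$-dimensional subspaces of $X$ may grow arbitrarily slowly.

Our second result, Theorem \ref{thm:loss}, is the converse of van Neerven's theorem on each individual space. Put
\begin{equation}\label{eq:gap}
p_X=\sup\{p: X\text{ has type }p\},\quad q_X=\inf\{q: X\text{ has cotype }q\},\quad
\delta_X=\frac1{p_X}-\frac1{q_X}.
\end{equation}
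If $X$ is as above and $K$-convex (for instance, UMD) and $\alpha>0$, then {\em $\g$-stability forces decay on the fractional domain of order $\alpha$ if and only if $\alpha\ge\delta_X$.}

Both theorems are derived from one construction, given in Section \ref{sec:chains}. It turns finite chains of operators that commute with a cyclic group into a semigroup. The growth of the semigroup is governed by the norms of the products along the chains, and its resolvent by their restrictions to single frequencies. The main work is to find long chains with uniform constants. This is done with sums of independent random vectors in Section \ref{sec:hilbert}, and with partial Rademacher averages in Section \ref{sec:loss}. Section \ref{sec:see} contains the consequences for \eqref{eq:conv-intro} and for invariant measures, and Section \ref{sec:appl} treats a concrete equation on the circle. The relation to earlier counterexamples, and the one case we leave open, are discussed in Section \ref{sec:comp}.

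All Banach spaces are complex and nonzero, and duality pairings are bilinear. We write $\Z_N=\Z/N\Z$. For a finite scalar sequence $a$, the norm $\|a\|_p$ is taken with respect to counting measure. The notation $a\lesssim b$ means that $a\le Cb$ with a constant that does not depend on the lengths and periods of the chains involved.

\section{Preliminaries}

\subsection{$R$-boundedness and $\g$-boundedness}
Fix $r\in[1,\infty)$ and let $(\e_\nu)$ be independent random variables that are uniformly distributed on the unit circle. The {\em $R$-bound} $R(\mathscr T)$ of a family $\mathscr T\subseteq\calL(X,Y)$ is the least $C$ such that
\[
\E\Big\|\sum_\nu\e_\nu T_\nu x_\nu\Big\|^r\le C^r\,\E\Big\|\sum_\nu\e_\nu x_\nu\Big\|^r
\]
for all finite sequences $(T_\nu)$ in $\mathscr T$ and $(x_\nu)$ in $X$. Its finiteness does not depend on $r$, and we always use the exponent of the space $\ell^r(X)$ under consideration. With Gaussian variables in place of the $\e_\nu$ one obtains {\em $\g$-boundedness}. This follows from $R$-boundedness and is equivalent to it in spaces of finite cotype. We refer to \cite{HNVW} for these notions and for the spaces $\g(\R_+;H,X)=\g(L^2(\R_+;H),X)$.

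The $R$-bound is subadditive and submultiplicative, and it is unchanged on passing to the absolutely convex hull. By Fubini's theorem, the $R$-bound of a family of diagonal operators between $\ell^r$-sums is at most the supremum of the $R$-bounds of its components. If $U$ is a strongly measurable operator-valued function, the triangle inequality and the contraction principle give
\begin{equation}\label{eq:average}
R\Big(\Big\{\int m\,U\,d\mu:\ |m|\le\phi\Big\}\Big)\le\int\phi\,\|U\|\,d\mu .
\end{equation}
If $V$ is an isometry with $V^N=I$, its spectral projections are
\[
P_\zeta=\frac1N\sum_{n=0}^{N-1}\zeta^{-n}V^n,\qquad\zeta^N=1 .
\]
By \eqref{eq:average} they form a family with $R$-bound at most $1$.

\subsection{Type and cotype}\label{subsec:type}
We use the following classical facts; see \cite{DJT,HNVW}.
\begin{itemize}
\item A space with type $2$ and cotype $2$ is isomorphic to a Hilbert space \cite{Kw}. Cotype may equivalently be defined with Gaussian variables.
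\item $X$ is {\em $K$-convex} if the projections of $L^s(\{-1,1\}^n;X)$ onto the Rademacher sums are bounded uniformly in $n$, for $1<s<\infty$. This is equivalent to $p_X>1$. If it fails, then for every $N$ there are $e_1,\dots,e_N$ in the unit ball of $X$ with $\|\sum a_se_s\|\ge\frac12\|a\|_1$ for all real $a$ \cite{Pi}.
\item If $X$ is $K$-convex, then so is $X^*$, and both have finite cotype. Moreover, $X$ has type $p$ if and only if $X^*$ has cotype $p'$. A family of operators between $K$-convex spaces is $R$-bounded if and only if the family of adjoints is, with comparable bounds.
\item If $X$ is infinite-dimensional, then for every $N$ there are unit vectors $y_1,\dots,y_N\in X$ with $\|\sum a_sy_s\|\le4\|a\|_{q_X}$ for all $a\in\C^N$. This is part of the Maurey--Pisier theorem \cite{MP}.
\end{itemize}

The next lemma is known; compare \cite[Section 3]{HV}.

\begin{lemma}\label{lem:theta}
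Let $X$ be $K$-convex and $1<r<\infty$. Let $\Theta$ be a set of scalar functions on a finite probability space $\Omega$ with $\sup_{\theta\in\Theta}\|\theta\|_{L^m}\le c_m$ for all $m<\infty$. Then the families
\[
\{x\mapsto\theta\otimes x:\ \theta\in\Theta\}\subseteq\calL(X,L^r(\Omega;X)),\qquad
\{F\mapsto\E(\bar\theta F):\ \theta\in\Theta\}\subseteq\calL(L^r(\Omega;X),X)
\]
are $R$-bounded, with bounds depending only on $X$, $r$ and $(c_m)$.
\end{lemma}

\begin{proof}
Given $x_1,\dots,x_n\in X$, define $T:\ell^\infty_n\to L^r(X)$ by $Ta=\sum\e_\nu a_\nu x_\nu$. Then $\|T\|=\|\sum\e_\nu x_\nu\|_{L^r(X)}$. Since $L^r(X)$ has finite cotype, Maurey's theorem \cite[Theorem 11.14]{DJT} provides $m\in[r,\infty)$ and $C$, depending only on $X$ and $r$, such that the $m$-summing norm of $T$ is at most $C\|T\|$. Hence
\[
\big(\E_\Omega\|T(\theta_1,\dots,\theta_n)\|^m\big)^{1/m}\le Cc_m\|T\|,\qquad\theta_1,\dots,\theta_n\in\Theta .
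\]
This proves the first assertion. Applied to $X^*$ and $r'$, it gives the second by duality.
\end{proof}

\subsection{Growth bounds}
Let $-A$ generate a $C_0$-semigroup $S$ and let $w\in\R$ be large. For $\alpha\ge0$ we put
\[
\omega_\alpha(S)=\inf\Big\{\omega\in\R:\ \sup_{t\ge0}e^{-\omega t}\|S(t)(w+A)^{-\alpha}\|<\infty\Big\}.
\]
Thus $S$ is exponentially stable if and only if $\omega_0(S)<0$, and otherwise $\|S(t)\|\ge1$ for all $t$. We denote by $s_R(S)$ the infimum of all $\omega$ such that $\{(\lambda+A)^{-1}:\Re\lambda\ge\omega\}$ exists and is $R$-bounded, and we define $s_\g(S)$ in the same way. By \eqref{eq:average},
\[
s_\g(S)\le s_R(S)\le\omega_0(S).
\]
A Neumann series shows that $S$ is $\g$-stable if and only if $s_\g(S)<0$. Multiplying $S(t)$ by $e^{ct}$ adds $c$ to each of these quantities.

Van Neerven's theorem (\cite{Ne}; see also \cite[Theorem 4.4]{Ro}) states that $\omega_{1/p-1/q}(S)\le s_\g(S)$ if $X$ has type $p$ and cotype $q$. The case $p=1$, $q=\infty$ is contained in the theorem of Weis and Wrobel \cite{WW}. Their convexity argument takes care of indices that are not attained.

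\begin{proposition}\label{prop:upper}
If $\alpha>0$ and $\alpha\ge\delta_X$, then $\omega_\alpha(S)\le s_\g(S)$ for every $C_0$-semigroup $S$ on $X$.
\end{proposition}

\begin{proof}
For $\beta>\alpha$ the quoted theorem gives $\omega_\beta(S)\le s_\g(S)$. The moment inequality for fractional powers then yields $\omega_\alpha(S)\le(1-\frac\alpha\beta)\omega+\frac\alpha\beta\omega'$ whenever $\omega>\omega_0(S)$ and $\omega'>s_\g(S)$. Let $\beta\downarrow\alpha$.
\end{proof}

\section{Semigroups built from chains}\label{sec:chains}

Our standing assumption is the following.

\medskip\noindent
{\bf Hypothesis (H).} For some $r\in[1,\infty)$, the space $X$ has a complemented subspace isomorphic to $\ell^r(X)$.
\medskip

We fix such an $r$. A Banach space $E$ is called a {\em $C$-retract} if there are operators $\iota:E\to\ell^r(X)$ and $\pi:\ell^r(X)\to E$ with $\pi\iota=I$, $\|\iota\|\le1$ and $\|\pi\|\le C$. A countable $\ell^r$-sum of $C$-retracts, with arbitrary positive weights, is again a $C$-retract.

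\begin{definition}\label{def:chain}
Let $C\ge1$ and $\rho>0$. A {\em $(C,\rho)$-chain of length $\ell$ and period $N$} consists of $C$-retracts $E_0,\dots,E_\ell$, isometries $V_j$ of $E_j$ with $V_j^N=I$, and operators $B_j:E_{j-1}\to E_j$ such that
\begin{enumerate}[\rm(i)]
\item $V_jB_j=B_jV_{j-1}$ and $\|B_j\|\le C$ for $1\le j\le\ell$;
\item the products $B_{ji}=B_j\cdots B_{i+1}$ and the spectral projections $P_\zeta$ of $V_i$ satisfy
\[
R(\{B_{ji}P_\zeta:\ \zeta^N=1\})\le C\rho^{j-i},\qquad0\le i<j\le\ell .
\]
\end{enumerate}
The {\em gain} of the chain is $\Gamma=\|B_{\ell0}\|$.
\end{definition}

The use of direct sums of nilpotent shifts in the next proof goes back to Zabczyk \cite{Za}. The shifts will be coupled to a random walk that runs through the powers of the isometry once per unit of time.

\begin{proposition}\label{prop:chain}
Assume {\rm(H)}. Suppose that for fixed $C$ and $\rho$ there is a sequence of $(C,\rho)$-chains with lengths $\ell_n\to\infty$, periods $N_n$ and gains $\Gamma_n$. Then there is a $C_0$-semigroup $S$ on $X$ such that
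\[
s_R(S)\le\rho-1,\qquad
\omega_\alpha(S)\ge\limsup_{n\to\infty}\frac{\log(\Gamma_nN_n^{-\alpha})}{\ell_n},\quad0\le\alpha\le1 .
\]
If the products $B_{ji}$ of all the chains are uniformly bounded, then $S$ is bounded.
\end{proposition}

\begin{proof}
In the first three steps we consider a single chain and omit the index $n$.

{\em Step 1: The semigroup.} Let $Z$ be the $\ell^r$-sum of $E_0,\dots,E_\ell$, let $V=\bigoplus_jV_j$, and put
\[
B(z_0,\dots,z_\ell)=(0,B_1z_0,\dots,B_\ell z_{\ell-1}).
\]
Then $BV=VB$, $\|B\|\le C$ and $B^{\ell+1}=0$. For $k\ge1$ the family $\{B^kP_\zeta:\zeta^N=1\}$ has $R$-bound at most $C\rho^k$.

Set $L=64\ell N$ and $M=NL$. Let $Y$ be the space of sequences $y:\Z\to Z$ with $y(l+L)=Vy(l)$ for all $l$, normed by
\[
\|y\|^r=\frac1L\sum_{l=0}^{L-1}\|y(l)\|^r .
\]
This is a $C$-retract. The shift $(Uy)(l)=y(l+1)$ is an isometry of $Y$ with $U^M=I$, and it commutes with the pointwise action of $B$. We define
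\[
A=I-B+M(I-U),\qquad S(t)=e^{-tA}=e^{-t}e^{tB}e^{tM(U-I)} .
\]
The last factor is a contraction. Therefore
\begin{equation}\label{eq:Sbound}
\|S(t)\|\le\min\Big\{e^{Ct},\ \sup_{k\ge0}\|B^k\|\Big\}.
\end{equation}

{\em Step 2: The resolvent.} Splitting the sum over $\Z_M$ into blocks of length $L$, one finds that the spectral projections $Q_\zeta$ of $U$ are given by
\[
(Q_\zeta y)(l)=\zeta^l\,P_{\zeta^L}\Big(\frac1L\sum_{m=0}^{L-1}\zeta^{-m}y(m)\Big),\qquad\zeta^M=1 .
\]
In a randomised sum, the factors $\zeta^l$ and $\zeta^{-m}$ can be absorbed into the $\e_\nu$ for each fixed $l$ and $m$. With Jensen's inequality this gives
\begin{equation}\label{eq:Q}
R(\{B^kQ_\zeta:\ \zeta^M=1\})\le C\rho^k,\qquad k\ge1 .
\end{equation}

Fix $a>\rho$ and consider $z=\lambda+1$ with $\Re z\ge a$. The operators
\[
T(z)=(z+M(I-U))^{-1}=\int_0^\infty e^{-zt}e^{tM(U-I)}\,dt
\]
have $R$-bound at most $1/a$ by \eqref{eq:average}. Since $B$ is nilpotent,
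\begin{equation}\label{eq:res}
(\lambda+A)^{-1}=T(z)+\sum_{k=1}^\ell\ \sum_{\zeta^M=1}\frac{B^kQ_\zeta}{(z+M-M\zeta)^{k+1}} .
\end{equation}
Put $u=M/(z+M)$. Then $|u|^M\le(1+a/M)^{-M}\le(1+a)^{-1}$ and
\[
\frac1{z+M-M\zeta}=\frac{1}{(z+M)(1-u^M)}\sum_{m=0}^{M-1}u^m\zeta^m .
\]
Parseval's identity on $\Z_M$ shows that
\[
\sum_{\zeta^M=1}|z+M-M\zeta|^{-2}\le|1-u^M|^{-2}\le(1+1/a)^2 .
\]
We also have $|z+M-M\zeta|\ge a$. By \eqref{eq:Q}, \eqref{eq:res} and convexity we conclude that
\begin{equation}\label{eq:Rres}
R(\{(\lambda+A)^{-1}:\ \Re\lambda\ge a-1\})\le\frac1a+C\Big(1+\frac1a\Big)^2\sum_{k\ge1}\rho^ka^{1-k}.
\end{equation}
The right-hand side is finite and independent of $\ell$ and $N$.

{\em Step 3: A large orbit.} Choose a unit vector $x\in E_0$ such that $b:=\|B_{\ell0}x\|\ge\Gamma/2$. Define $y\in Y$ by
\[
y(l)=\min\{l/L,\,1-l/L\}\,x,\qquad0\le l\le L .
\]
Then $\|y\|\le1$ and $\|Uy-y\|\le1/L$, so that
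\begin{equation}\label{eq:smooth}
\|Ay\|\le1+C+N .
\end{equation}
The vector $v=B^\ell y$ satisfies $\|v\|\ge b/4$ and $\|Uv-v\|\le b/L$. If $\nu$ is a Poisson variable with mean $\ell M$, then $e^{\ell M(U-I)}=\E\,U^\nu=\E\,U^{\nu-\ell M}$. Hence
\[
\|e^{\ell M(U-I)}v-v\|\le\E|\nu-\ell M|\,\frac bL\le\frac{\sqrt{\ell M}}L\,b=\frac b8 .
\]
The $E_\ell$-component of $S(\ell)y$ is $e^{-\ell}\frac{\ell^\ell}{\ell!}e^{\ell M(U-I)}v$. As $\ell!\le e\sqrt\ell\,(\ell/e)^\ell$, we obtain
\begin{equation}\label{eq:large}
\|S(\ell)y\|\ge\frac{\Gamma}{16e\sqrt\ell}.
\end{equation}

{\em Step 4: The direct sum.} The $\ell^r$-sum of the spaces $Y_n$ is a $C$-retract. By (H) it is isomorphic to a complemented subspace of $X$. Let $S$ act as $\bigoplus_nS_n$ on this subspace and as $e^{-t}I$ on a complement. By \eqref{eq:Sbound} this is a $C_0$-semigroup, and it is bounded if the products $B_{ji}$ are uniformly bounded. By \eqref{eq:Rres}, $s_R(S)\le\rho-1$.

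The moment inequality and \eqref{eq:smooth} give $\|(w+A)^\alpha y_n\|\lesssim N_n^\alpha$. For $\omega>\omega_\alpha(S)$, \eqref{eq:large} therefore implies $\Gamma_n\ell_n^{-1/2}\lesssim e^{\omega\ell_n}N_n^\alpha$. This is the lower bound for $\omega_\alpha(S)$.
\end{proof}

\section{$\g$-Stability and Hilbert spaces}\label{sec:hilbert}

\begin{theorem}[Characterisation of Hilbert spaces]\label{thm:hilbert}
Let $X$ satisfy {\rm(H)}. The following assertions are equivalent:
\begin{enumerate}[\rm(1)]
\item $X$ is isomorphic to a Hilbert space.
\item Every $\g$-stable $C_0$-semigroup on $X$ is exponentially stable.
\item Every bounded $C_0$-semigroup $S$ on $X$ with $s_R(S)<0$ is exponentially stable.
\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) is the Gearhart--Pr\"uss theorem, and (2)$\Rightarrow$(3) is trivial. To prove (3)$\Rightarrow$(1) we need arbitrarily long chains with $\rho<1$, uniformly bounded products, and gains bounded away from zero. We begin with the cases in which scalar convolutions suffice. The chain below is the recursion for the Rudin--Shapiro polynomials \cite{Ru}.

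\begin{lemma}\label{lem:RS}
Put $\theta=\frac12$ if $X$ is not $K$-convex, and $\theta=|\frac1r-\frac12|$ otherwise. For every $\ell\ge1$ there is a $(4,2^{-\theta})$-chain of length $\ell$ and period $2^\ell$ with $\Gamma\ge\frac14$ and $\|B_{ji}\|\le4$ for all $i<j$.
\end{lemma}

\begin{proof}
Let $X_0=X$ in the first case and $X_0=\C$ in the second. Let $N=2^\ell$ and let $\tau$ be the cyclic shift on $F=\ell^r(\Z_N;X_0)$. Put $E_j=F\oplus_rF$, $V_j=\tau\oplus\tau$ and
\[
B_j=\frac{2^{-\theta}}{\sqrt2}\begin{pmatrix}I&\tau^{2^{j-1}}\\ I&-\tau^{2^{j-1}}\end{pmatrix}.
\]
With $m=j-i$ we have $B_{ji}=2^{-m\theta}\Pi(\tau)$, where $\Pi$ is a $2\times2$ matrix of polynomials that is unitary on the unit circle. Since $B_{ji}P_\zeta=2^{-m\theta}\Pi(\zeta)P_\zeta$, these operators have $R$-bound at most $4\cdot2^{-m\theta}$.

The coefficients of each entry of $\Pi$ have absolute sum at most $2^{m/2}$. Hence each entry of $\Pi(\tau)$ has norm at most $2^{m\theta}$ on $F$. This is the triangle inequality in the first case and the Riesz--Thorin theorem in the second. Thus $\|B_{ji}\|\le4$.

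The first component of $B_{\ell0}(x,x)$ is $N^{-\theta}Tx$, where $T=N^{-1/2}\sum_{t=0}^{N-1}\pm\tau^t$ for certain signs. It remains to see that $\|T\|\ge\frac12N^\theta$. In the first case we test $T$ on $x(s)=e_s$, with $e_s$ as in Section \ref{subsec:type}. In the second case we test $T$ (if $r\le2$) or its adjoint (if $r>2$) on a point mass.
\end{proof}

If $r=2$ and $X$ is $K$-convex, the lemma gives nothing. We then know only that $X$ or $X^*$ fails to have cotype $2$, with no information on the rate of failure.

For the rest of this section, $(E,F)$ is one of the pairs $(X,X^*)$ and $(X^*,X)$, and $E$ does not have cotype $2$. Random vectors are defined on finite probability spaces. For a centred random vector $\xi$ with independent copies $\xi^{(s)}$, we put
\[
h(\xi)=\sup\Big\{\Big\|\sum_sa_s\xi^{(s)}\Big\|_{L^2}:\ \|a\|_2\le1\Big\},
\]
where the supremum runs over finite complex sequences. It is finite, because $\xi$ takes values in a finite-dimensional space. We write $g(\xi)$ for the $L^2$-norm of a centred Gaussian vector with the same real covariance as $\xi$.

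We call $\xi$ {\em balanced} if $i\xi$ has the same distribution as $\xi$. A balanced vector is centred and satisfies $\E(\Re\lb\xi,x^*\rb)^2=\frac12\E|\lb\xi,x^*\rb|^2$ for every functional $x^*$. Consequently, if $\|a\|_2=1$, then $\sum a_s\xi^{(s)}$ is balanced and has the same covariance as $\xi$. As in \cite{HP,Kw}, the central limit theorem links such sums to Gaussian vectors.

\begin{lemma}\label{lem:clt}
Let $\xi$ be balanced and $g(\xi)<\beta$. There is a constant $c$ such that for all finite sequences $a$,
\[
\Big\|\sum_sa_s\xi^{(s)}\Big\|_{L^2}\le\beta\|a\|_2+c\|a\|_\infty .
\]
\end{lemma}

\begin{proof}
Otherwise there are sequences $a^n$ with $\|a^n\|_2=1$ whose sums $\Sigma_n=\sum_sa^n_s\xi^{(s)}$ satisfy $\|\Sigma_n\|_{L^2}>\beta+n\|a^n\|_\infty$. Since $h(\xi)<\infty$, we have $\|a^n\|_\infty\to0$. The $\Sigma_n$ lie in one finite-dimensional space, have the covariance of $\xi$, and have bounded fourth moments. By Lindeberg's theorem and uniform integrability, $\|\Sigma_n\|_{L^2}\to g(\xi)<\beta$. This is a contradiction.
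\end{proof}

\begin{lemma}\label{lem:pair}
For every $\beta>0$ there are a balanced $E$-valued $\xi$ and a centred $F$-valued $\eta$, defined on the same probability space, such that
\[
\|\xi\|_{L^2}=1,\qquad h(\xi)\le2,\qquad g(\xi)<\beta,\qquad\E\lb\xi,\eta\rb=1,\qquad\|\eta\|_{L^2}\le2 .
\]
\end{lemma}

\begin{proof}
Let $\vartheta$ be uniformly distributed on $\{\pm1,\pm i\}$. Given $x_1,\dots,x_n\in E$, let $\xi'=\vartheta x_I$, where $I$ is independent of $\vartheta$ and uniform on $\{1,\dots,n\}$. Then $\|\xi'\|_{L^2}^2=\frac1n\sum\|x_m\|^2$ and $g(\xi')^2=\frac1n\E\|\sum\g_mx_m\|^2$, with standard complex Gaussian variables $\g_m$. As $E$ does not have cotype $2$, we can arrange that $g(\xi')<\frac\beta2\|\xi'\|_{L^2}\le\frac\beta2h(\xi')$.

Choose $a$ with $\|a\|_2=1$ such that $\xi''=\sum a_s\xi'^{(s)}$ satisfies $\|\xi''\|_{L^2}\ge\frac12h(\xi')$. A normalised sum of independent copies of $\xi''$ is also such a sum for $\xi'$. Therefore $h(\xi'')\le h(\xi')\le2\|\xi''\|_{L^2}$. Moreover, $g(\xi'')=g(\xi')<\beta\|\xi''\|_{L^2}$.

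Let $\xi=\xi''/\|\xi''\|_{L^2}$. Since $L^2(F)$ is norming for $L^2(E)$, there is an $\eta$ with the last two properties. To make $\eta$ centred, replace $(\xi,\eta)$ by $(\vartheta\xi,\bar\vartheta\eta)$ with a new independent copy of $\vartheta$. This does not change the distribution of $\xi$.
\end{proof}

We shall thin out these vectors, in the manner of Rosenthal's three-valued variables \cite{Ros}. Let $d\in(0,1]$ and let $D$ be an event of probability $d$ that is independent of $(\xi,\eta)$. Put
\[
(\xi_d,\eta_d)=d^{-1/2}\one_D\,(\xi,\eta).
\]
This operation preserves the $L^2$-norms, the covariances and $\E\lb\xi,\eta\rb$, and $\xi_d$ is balanced. Conditioning on the copies of $D$ shows that $h(\xi_d)\le h(\xi)$ and $h(\eta_d)\le h(\eta)$. Furthermore, $\E\|\eta_d\|\le2\sqrt d$. Expanding $\E(\sum|b_s|\,\|\eta_d^{(s)}\|)^2$, we obtain
\begin{equation}\label{eq:thin}
\Big\|\sum_sb_s\eta_d^{(s)}\Big\|_{L^2}\le2\|b\|_2+2\sqrt d\,\|b\|_1 .
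\end{equation}

We have no uniform bound for the projection onto the span of the copies of $\xi$. The point of the next proof is that the map from one such span to the next is nevertheless uniformly bounded on the whole space. For this, the Gaussian norms are chosen in increasing order of the index and the thinning parameters in decreasing order.

\begin{proposition}\label{prop:iid}
Let $r=2$ and suppose that $X$ or $X^*$ does not have cotype $2$. For every $\ell\ge1$ there is a $(10,\frac12)$-chain of length $\ell$ with $\Gamma\ge1$ and $\|B_{ji}\|\le10$ for all $i<j$.
\end{proposition}

\begin{proof}
{\em Step 1: The parameters.} For $j=0,1,\dots,\ell$ in turn, choose $\beta_j>0$, then a pair $(\xi_j,\eta_j)$ as in Lemma \ref{lem:pair} with $g(\xi_j)<\beta_j$, and put $h_j=h(\eta_j)$. We take $\beta_j$ so small that
\begin{equation}\label{eq:par1}
h_i\beta_j\le2^{-\ell-1},\qquad i<j .
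\end{equation}
Next, for $i=\ell,\ell-1,\dots,0$ in turn, choose $d_i\in(0,1]$ and let $c_i$ be the constant of Lemma \ref{lem:clt} for $(\xi_i)_{d_i}$ and $\beta_i$. We take $d_i$ so small that
\begin{equation}\label{eq:par2}
4\sqrt{d_i}\,c_j\le1,\qquad j>i .
\end{equation}
From now on $(\xi_j,\eta_j)$ denotes the thinned pair and $\Omega_j$ its probability space. The numbers $h_j$ keep their values, so that $h(\eta_j)\le h_j$. Finally, by \eqref{eq:par1} we can choose $N$ so large that $\kappa_j:=\beta_j+c_j(2/N)^{1/4}$ satisfies
\begin{equation}\label{eq:par3}
h_i\kappa_j\le2^{-\ell},\qquad i<j .
\end{equation}

{\em Step 2: The operators.} Realise independent copies $(\xi_j^{(s)},\eta_j^{(s)})$, $s\in\Z_N$, on the coordinates of $\Omega_j^N$. Define
\[
J_j:\C^N\to L^2(\Omega_j^N;E),\quad J_ja=\sum_sa_s\xi_j^{(s)},\qquad
K_j:\C^N\to L^2(\Omega_j^N;F),\quad K_jb=\sum_sb_s\eta_j^{(s)} .
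\]
By the two lemmas and \eqref{eq:thin},
\begin{align}
\|J_ja\|&\le\min\{2\|a\|_2,\ \beta_j\|a\|_2+c_j\|a\|_\infty\},\label{eq:J}\\
\|K_jb\|&\le\min\{h_j\|b\|_2,\ 2\|b\|_2+2\sqrt{d_j}\,\|b\|_1\}.\label{eq:K}
\end{align}
Let $K_j'$ and $J_j'$ be the transposed maps from $L^2(\Omega_j^N;E)$ and $L^2(\Omega_j^N;F)$ into $\C^N$. For instance, $(K_j'z)_s=\E\lb z,\eta_j^{(s)}\rb$. Independence gives $K_j'J_j=J_j'K_j=I$. Let $V_j$ be the isometry induced by the cyclic permutation of the coordinates of $\Omega_j^N$. All four maps intertwine $V_j$ with the cyclic shift of $\C^N$.

If $E=X$, our chain consists of the spaces $L^2(\Omega_j^N;X)$ and the maps $J_jK_{j-1}'$. Its products are the operators $J_jK_i'$ with $i<j$. If $F=X$, we take the spaces $L^2(\Omega_j^N;X)$ in reverse order, with the maps $K_{j-1}J_j'$. The products are then the transposes $K_iJ_j'$, which have the same norms. In both cases the spaces are $1$-retracts. If $a$ is a coordinate vector, then $J_\ell K_0'$ maps the unit vector $J_0a$ to the unit vector $J_\ell a$. Hence $\Gamma\ge1$.

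{\em Step 3: The norms.} Let $i<j$, $\|z\|\le1$ and $a=K_i'z$. By \eqref{eq:K}, $\|a\|_2\le h_i$. Write $a=a'+a''$, where $a'$ consists of the coordinates of modulus greater than $4\sqrt{d_i}$. The second bound in \eqref{eq:K} gives
\[
\|a'\|_2^2=\E\lb z,K_i\overline{a'}\rb\le2\|a'\|_2+2\sqrt{d_i}\,\|a'\|_1\le2\|a'\|_2+\tfrac12\|a'\|_2^2 ,
\]
so that $\|a'\|_2\le4$. We apply the first bound in \eqref{eq:J} to $a'$ and the second to $a''$. By \eqref{eq:par1} and \eqref{eq:par2},
\[
\|J_jK_i'z\|\le8+\beta_jh_i+4\sqrt{d_i}\,c_j\le10 .
\]

{\em Step 4: The $R$-bounds.} The spectral projections of the cyclic shift of $\C^N$ have the form $a\mapsto(\sum_sa_s\bar\chi_s)\chi$, where all coordinates of $\chi$ have modulus $N^{-1/2}$. Let $(\chi_\nu)$ be any finite sequence of vectors with coordinates of this modulus, and let $t=(t_\nu)$ be a scalar sequence. The random vector $a=\sum\e_\nu t_\nu\chi_\nu$ satisfies
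\[
\E\|a\|_2^2=\|t\|_2^2,\qquad\E\|a\|_\infty^4\le\sum_s\E|a_s|^4\le\frac2N\|t\|_2^4 .
\]
By \eqref{eq:J} and \eqref{eq:K} it follows that
\begin{equation}\label{eq:synth}
\Big\|\sum_\nu\e_\nu t_\nu J_j\chi_\nu\Big\|_{L^2}\le\kappa_j\|t\|_2,\qquad
\Big\|\sum_\nu\e_\nu t_\nu K_i\chi_\nu\Big\|_{L^2}\le h_i\|t\|_2 .
\end{equation}
Given $z_\nu$ and $\zeta_\nu$, we have $J_jK_i'P_{\zeta_\nu}z_\nu=t_\nu J_j\chi_\nu$, where $t_\nu=\E\lb z_\nu,K_i\bar\chi_\nu\rb$ and $\chi_\nu$ is the eigenvector for $\zeta_\nu$. The second inequality in \eqref{eq:synth} yields
\[
\|t\|_2^2=\E\Big\lb\sum_\nu\e_\nu z_\nu,\sum_\nu\bar\e_\nu\bar t_\nu K_i\bar\chi_\nu\Big\rb
\le h_i\|t\|_2\Big\|\sum_\nu\e_\nu z_\nu\Big\|_{L^2}.
\]
Together with the first inequality, this gives $R(\{J_jK_i'P_\zeta:\zeta^N=1\})\le h_i\kappa_j$. Using the two inequalities in the opposite order, we get the same bound for $\{K_iJ_j'P_\zeta:\zeta^N=1\}$. By \eqref{eq:par3}, this bound is at most $2^{-(j-i)}$.
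\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
Suppose that $X$ is not isomorphic to a Hilbert space. If $r\ne2$ or $X$ is not $K$-convex, then $\theta>0$ in Lemma \ref{lem:RS}. Otherwise, by Kwapie\'n's theorem and the duality of type and cotype, $X$ or $X^*$ fails to have cotype $2$, and Proposition \ref{prop:iid} applies.

In either case there are chains of every length with fixed $C$ and $\rho<1$, uniformly bounded products, and gains at least $\frac14$. Proposition \ref{prop:chain} produces a bounded semigroup with $s_R(S)<0\le\omega_0(S)$. Thus (3) fails.
\end{proof}

\begin{corollary}
An arbitrary Banach space $X$ is isomorphic to a Hilbert space if and only if every $\g$-stable $C_0$-semigroup on $\ell^2(X)$ is exponentially stable. The same holds with $L^2(0,1;X)$ in place of $\ell^2(X)$.
\end{corollary}

\section{The exact loss of smoothness}\label{sec:loss}

\begin{theorem}[Exact loss of smoothness]\label{thm:loss}
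Let $X$ satisfy {\rm(H)}, and suppose that $X$ is $K$-convex or that $q_X=2$. For $\alpha>0$ the following assertions are equivalent:
\begin{enumerate}[\rm(1)]
\item $\alpha\ge\frac1{p_X}-\frac1{q_X}$.
\item $\omega_\alpha(S)\le s_\g(S)$ for every $C_0$-semigroup $S$ on $X$.
\item If $S$ is a $C_0$-semigroup on $X$ with $s_R(S)<0$, then every orbit starting in $\Dom((w+A)^\alpha)$ is bounded.
\end{enumerate}
Moreover, there is a single $C_0$-semigroup $S$ on $X$ with $s_R(S)\le0<\omega_\alpha(S)$ for all $\alpha\in[0,\delta_X)$.
\end{theorem}

The chains of Proposition \ref{prop:iid} are of no use here, since their periods are not controlled. The following chain gains a factor $N^{1/p_X-1/2}$ on the way from $\ell^r$-averages to Rademacher averages, and a factor $N^{1/2-1/q_X}$ on the way back. The two gains occur on unrelated vectors, so an extra operator is needed in the middle.

\begin{proposition}\label{prop:rad}
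Let $X$ be $K$-convex and satisfy {\rm(H)}. There is a constant $C$ such that for every $k\ge1$ there is a $(C,1)$-chain of length $2k+1$ and period $N=2^k$ with $\Gamma\ge\frac12N^{\delta_X}$.
\end{proposition}

\begin{proof}
Write $p=p_X$, $q=q_X$ and $\delta=\delta_X$. By $K$-convexity we have $r>1$, $q<\infty$ and $q_{X^*}=p'<\infty$.

{\em Step 1: The spaces.} Let $(\sigma_g)_{g\in\Z_N}$ be the coordinate functions on $\Omega=\{-1,1\}^N$, and give $\Z_N\times\Omega$ the uniform probability measure. For $0\le j\le k$ let $G_j$ be the subgroup of $\Z_N$ of order $2^j$. Let $F_j$ be the space of functions $z:\Z_N\to X$ with the norm
\[
\|z\|_j=\|\Phi_jz\|_{L^r(\Z_N\times\Omega;X)},\qquad(\Phi_jz)(s)=2^{-j/2}\sum_{g\in G_j}\sigma_gz(s+g).
\]
The translation $(Vz)(s)=z(s+1)$ is an isometry of each $F_j$. Up to normalisation, $F_j$ is the $\ell^r$-sum, over the cosets of $G_j$, of copies of the space of Rademacher sums in $L^r(\{-1,1\}^{2^j};X)$. By $K$-convexity, the $F_j$ are $C$-retracts with $C$ independent of $j$ and $k$. Splitting $G_{j+1}$ into two cosets of $G_j$ gives
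\begin{equation}\label{eq:adjacent}
2^{-1/2}\|z\|_j\le\|z\|_{j+1}\le2^{1/2}\|z\|_j .
\end{equation}

The spectral projections of $V$ are $(P_\zeta z)(s)=\zeta^s\hat z(\zeta)$, where $\hat z(\zeta)=\frac1N\sum_t\zeta^{-t}z(t)$. Put
\[
\theta_{j,\zeta}(s)=2^{-j/2}\sum_{g\in G_j}\sigma_g\zeta^{s+g}.
\]
By Khintchine's inequality these functions are bounded in every $L^m(\Z_N\times\Omega)$ with $m<\infty$, uniformly in $j$, $k$ and $\zeta$. For all $i$ and $j$,
\[
\hat z(\zeta)=\E(\bar\theta_{i,\zeta}\,\Phi_iz),\qquad\Phi_jP_\zeta z=\theta_{j,\zeta}\otimes\hat z(\zeta).
\]
Lemma \ref{lem:theta} therefore shows that
\begin{equation}\label{eq:fibres}
R(\{P_\zeta:F_i\to F_j:\ \zeta^N=1\})\lesssim1,\qquad0\le i,j\le k .
\end{equation}

{\em Step 2: The middle operator.} By the Maurey--Pisier theorem there are unit vectors $y_s\in X$ and $x_s^*\in X^*$, $s\in\Z_N$, with
\[
\Big\|\sum_sa_sy_s\Big\|\le4\|a\|_q,\qquad\Big\|\sum_sa_sx_s^*\Big\|\le4\|a\|_{p'} .
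\]
Write $(a*y)(s)=\sum_ta(t)y_{s-t}$, and likewise for $x^*$. We have
\[
\sum_s\sigma_s(a*y)(s)=\sum_u\Big(\sum_t\sigma_{u+t}a(t)\Big)y_u .
\]
The inequalities of Minkowski and Khintchine thus give
\begin{equation}\label{eq:convy}
\Big\|\sum_s\sigma_s(a*y)(s)\Big\|_{L^r}\lesssim N^{1/q}\|a\|_{\ell^2},\qquad
\Big\|\sum_s\sigma_s(a*x^*)(s)\Big\|_{L^{r'}}\lesssim N^{1/p'}\|a\|_{\ell^2}.
\end{equation}
For $z\in F_k$ define
\[
a_z(t)=\sum_u\lb z(u+t),x_u^*\rb,\qquad Dz=N^{\delta-1}\,a_z*y .
\]
The operator $D$ commutes with $V$. Note that $\|z\|_k=N^{-1/2}\|\sum_s\sigma_sz(s)\|_{L^r}$. For $b\in\C^N$, the second estimate in \eqref{eq:convy} yields
\[
\Big|\sum_tb(t)a_z(t)\Big|=\Big|\E\Big\lb\sum_s\sigma_sz(s),\sum_s\sigma_s(b*x^*)(s)\Big\rb\Big|
\lesssim N^{1/2+1/p'}\|z\|_k\|b\|_{\ell^2}.
\]
This bounds $\|a_z\|_{\ell^2}$. By the first estimate in \eqref{eq:convy},
\begin{equation}\label{eq:D}
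\|Dz\|_k\lesssim N^{\delta-1}N^{1/q-1/2}N^{1/2+1/p'}\|z\|_k=\|z\|_k .
\end{equation}

Choose $x(s)\in X$ with $\|x(s)\|\le2$ and $\lb x(s),x_s^*\rb=1$. We may multiply each pair $(x(s),x_s^*)$ by a sign without affecting any of the estimates above. Averaged over all choices of signs, $a_x$ equals $N\one_{\{0\}}$, and hence $Dx$ equals $N^\delta y$. We can therefore fix the signs in such a way that
\begin{equation}\label{eq:gain}
\|Dx\|_0\ge N^\delta,\qquad\|x\|_0\le2 .
\end{equation}

{\em Step 3: The chain.} Consider
\[
F_0\to F_1\to\dots\to F_k\xrightarrow{\ D\ }F_k\to\dots\to F_1\to F_0,
\]
where the unlabelled arrows are identity maps. Condition (i) of Definition \ref{def:chain} follows from \eqref{eq:adjacent} and \eqref{eq:D}. A product of consecutive arrows, composed with $P_\zeta$, is either $P_\zeta:F_i\to F_j$ or
\[
F_i\xrightarrow{\ P_\zeta\ }F_k\xrightarrow{\ D\ }F_k\xrightarrow{\ P_\zeta\ }F_j .
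\]
By \eqref{eq:fibres} and \eqref{eq:D}, condition (ii) holds with $\rho=1$. The bound on the gain is \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
We first prove the last assertion. If $X$ is $K$-convex, Propositions \ref{prop:rad} and \ref{prop:chain} give a semigroup with $s_R(S)\le0$ and
\[
\omega_\alpha(S)\ge\tfrac12(\delta_X-\alpha)\log2,\qquad0\le\alpha\le1 .
\]
If $X$ is not $K$-convex, multiply each $B_j$ in Lemma \ref{lem:RS} by $\sqrt2$. The resulting chains have $\rho=1$ and $\Gamma\ge\frac14N^{1/2}$. They give a semigroup with
\begin{equation}\label{eq:half}
s_R(S)\le0,\qquad\omega_\alpha(S)\ge(\tfrac12-\alpha)\log2,\quad0\le\alpha\le1 .
\end{equation}
In this case $p_X=1$, so that $\delta_X=\frac12$ when $q_X=2$.

The implication (1)$\Rightarrow$(2) is Proposition \ref{prop:upper}, and (2)$\Rightarrow$(3) is clear. If $\alpha<\delta_X$, take the semigroup just constructed and let $0<c<\omega_\alpha(S)$. Then $e^{-ct}S(t)$ violates (3), by the uniform boundedness principle.
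\end{proof}

\section{Consequences for deterministic and stochastic equations}\label{sec:see}

Let $H$ be a separable Hilbert space and let $f\in\g(\R_+;H,X)$ be extended by zero to $\R$. On a bounded interval $(0,T)$ we define the solution of $u'+Au=f$, $u(0)=0$, by
\[
S*f=\int_0^TS(s)f(\cdot-s)\,ds .
\]
This is a Bochner integral in $\g(0,T;H,X)$. It depends continuously on $f$, the definitions for different $T$ are consistent, and for bounded strongly measurable $f$ it is the usual convolution.

For $G\in\calL(H,X)$ and a cylindrical Brownian motion $W_H$ we also consider
\begin{equation}\label{eq:SCP}
dU+AU\,dt=G\,dW_H .
\end{equation}
This problem has a solution if and only if $S(\cdot)G\in\g(0,1;H,X)$. It has an invariant measure if and only if $S(\cdot)G\in\g(\R_+;H,X)$ (see \cite{NW} and \cite[Section 3]{HNV}). The choice between real and complex Gaussian variables is immaterial for these criteria.

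The next proposition uses the multiplier argument of \cite[Theorem 3.3]{NVW}; compare also \cite[Section 3]{HNV}. We include the proof because $S$ may grow exponentially.

\begin{proposition}\label{prop:conv}
Let $S$ be a $C_0$-semigroup on a Banach space $X$. Each of the following properties implies the next one:
\begin{enumerate}[\rm(a)]
\item $S$ is $\g$-stable.
\item For every $H$, the map $f\mapsto S*f$ is bounded on $\g(\R_+;H,X)$.
\item Whenever \eqref{eq:SCP} has a solution, it has an invariant measure.
\end{enumerate}
If $X$ has type $2$, all three are equivalent to
\begin{enumerate}[\rm(a)]\setcounter{enumi}{3}
\item \eqref{eq:SCP} has an invariant measure for every $H$ and every $G\in\g(H,X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b): Let $f$ be a finite sum of functions $\phi(\cdot)\,h\otimes x$ with $\phi\in C_{\rm c}^\infty(0,\infty)$, $h\in H$ and $x\in\Dom(A)$. Proposition \ref{prop:upper} gives $\omega_1(S)<0$. Hence $u=S*f$ and $u'=S*f'$ decay exponentially in $\g(H,X)$. On a unit interval the $\g$-norm is dominated by the $C^1$-norm \cite[Proposition 2.4]{NVW}, so $u\in\g(\R_+;H,X)$.

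By analytic continuation of the Laplace transform, $\hat u(s)=(is+A)^{-1}\hat f(s)$. Plancherel's identity for $\g$-norms and the Kalton--Weis multiplier theorem \cite[Section 2.2]{NVW} show that $\|u\|_\g$ is at most $\|f\|_\g$ times the $\g$-bound of \eqref{eq:family}. The assertion follows by density.

(b)$\Rightarrow$(c): For $f=\one_{(0,1)}S(\cdot)G$ we have $S*f(t)=\min\{t,1\}S(t)G$.

If $X$ has type $2$, then $L^2(0,1;\g(H,X))$ embeds into $\g(0,1;H,X)$, and so (c) implies (d). Applied to operators of rank one, (d) says that all orbits belong to $\g(\R_+;X)$. By \cite[Theorem 3.2]{HNV}, this implies $s_R(S)<0$.
\end{proof}

\begin{theorem}\label{thm:stoch}
Let $X$ satisfy {\rm(H)}.
\begin{enumerate}[\rm(i)]
\item Property {\rm(b)} implies exponential stability for all $C_0$-semigroups on $X$ if and only if $X$ is isomorphic to a Hilbert space. The same is true of {\rm(c)} and, if $X$ has type $2$, of {\rm(d)}.
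\item Let $X$ have type $2$ and let $\alpha>0$. Property {\rm(d)} implies $\omega_\alpha(S)<0$ for all $C_0$-semigroups on $X$ if and only if $\alpha\ge\frac12-\frac1{q_X}$.
\end{enumerate}
\end{theorem}

\begin{proof}
On a Hilbert space each of the properties implies that all orbits lie in $\g(\R_+;X)=L^2(\R_+;X)$. Datko's theorem \cite{Da} then gives exponential stability. The remaining assertions follow from Proposition \ref{prop:conv} and Theorems \ref{thm:hilbert} and \ref{thm:loss}.
\end{proof}

\section{Application to a nonlocal transport equation}\label{sec:appl}

The gap between $s_R$ and $\omega_0$ is already present, and even generic, in a simple class of equations. For a probability measure $\mu$ on $\T=\R/2\pi\Z$, consider
\begin{equation}\label{eq:transport}
\partial_tu=\partial_xu+B_\mu u,\qquad B_\mu u(x)=\int_\T\big(u(x+y)-u(x-y)\big)\,d\mu(y).
\end{equation}
The solution group $S_\mu$ is the product of the translation group and $e^{tB_\mu}$. It is strongly continuous on $L^q(\T)$ for $1\le q<\infty$, and unitary for $q=2$. That the spectrum of a convolution operator can depend on $q$ is classical \cite{Ig,Zaf}. The transport term hides this dependence from the resolvent.

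\begin{theorem}\label{thm:circle}
Let $-A_\mu$ be the generator of $S_\mu$.
\begin{enumerate}[\rm(i)]
\item For every $\mu$ and $c>0$, the operators $(\lambda+A_\mu)^{-1}$ with $\Re\lambda\ge c$ are uniformly bounded from $L^1(\T)$ to $L^\infty(\T)$. We have $s_R(S_\mu)=0$ on $L^q(\T)$ for all $q\in[1,\infty)$.
\item For all $\mu$ in a weak$^*$-dense $G_\delta$-set of probability measures and all $q\in[1,\infty)\setminus\{2\}$, we have on $L^q(\T)$
\[
\omega_0(S_\mu)\ge\kappa_q:=\frac{|2^{q-1}-2|}{2^q+1}>0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i): The operator $B_\mu$ multiplies $e^{inx}$ by $ib_n$, where $b_n\in[-2,2]$. The multiplier $(\lambda-in)^{-1}$ is the operator $f\mapsto\int_0^\infty e^{-\lambda t}f(\cdot+t)\,dt$, whose kernel is bounded uniformly for $\Re\lambda\ge c$. Furthermore,
\[
\sum_{n\in\Z}\Big|\frac1{\lambda-in-ib_n}-\frac1{\lambda-in}\Big|\le2\Big(1+\frac2c\Big)\sum_{n\in\Z}\frac1{|\lambda-in|^2},
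\]
and the right-hand side is bounded on the same half-plane. Thus the multipliers $(\lambda-in-ib_n)^{-1}$ have uniformly bounded kernels. They invert $\lambda+A_\mu$, because the trigonometric polynomials form a core.

A bounded family of operators from a space of cotype $2$ to a space of type $2$ is $R$-bounded. Applying this to $L^1(\T)$ and $L^{\max\{q,2\}}(\T)$, we get $s_R(S_\mu)\le0$. Equality holds since $0$ is an eigenvalue.

(ii): Let $m\ge3$ and define $Df(s)=f(s+1)-f(s-1)$ on $\ell^q(\Z_m)$. Let $f$ take the values $a,b>0$ at $0,1$ and vanish elsewhere. Put $f^*=\one_{\{0,1\}}f^{q-1}/\|f\|_q^q$. Then $\lb f,f^*\rb=\|f\|_q\|f^*\|_{q'}=1$ and
\[
\lb Df,f^*\rb=\frac{ba^{q-1}-ab^{q-1}}{a^q+b^q}.
\]
This equals $\kappa_q$ for $(a,b)=(2,1)$ or for $(a,b)=(1,2)$. Since $\|D\|\le2$, we obtain $\|e^{sD}\|\ge1+\kappa_qs-4s^2$ for $0\le s\le\frac12$.

Now let $\mu$ be uniformly distributed on points $y_j=2\pi a_j/m_j$, $1\le j\le n$, where the $m_j$ are distinct odd primes and the $a_j$ are integers with $0<a_j<m_j$. These points generate a subgroup $G\cong\prod_j\Z_{m_j}$ of $\T$. The norm of $e^{tB_\mu}$ on $L^q(\T)$ equals its norm on $\ell^q(G)$, where it is a tensor product of $n$ operators $e^{(t/n)D}$. For $n\ge2t$ it follows that
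\[
\|S_\mu(t)\|_{\calL(L^q)}\ge\Big(1+\frac{\kappa_qt}n-\frac{4t^2}{n^2}\Big)^n .
\]
The right-hand side tends to $e^{\kappa_qt}$ as $n\to\infty$. For each $n_0$, the measures of this form with $n\ge n_0$ are weak$^*$-dense. Testing on trigonometric polynomials shows that $\mu\mapsto\|S_\mu(t)\|_{\calL(L^q)}$ is lower semicontinuous. Hence the set
\[
\{\mu:\ \|S_\mu(t)\|_{\calL(L^q)}>\tfrac12e^{\kappa_qt}\}
\]
is open and dense. We intersect these sets over positive integers $t$ and rational $q$, and apply Baire's theorem. This proves the assertion for rational $q$.

For general $q\ne2$, let $q_1$ be rational and between $q$ and $2$. The Riesz--Thorin theorem gives $\|S_\mu(t)\|_{\calL(L^{q_1})}\le\|S_\mu(t)\|_{\calL(L^q)}$. It remains to let $q_1\to q$.
\end{proof}

Let $\mu$ be as in (ii), $2<q<\infty$ and $0<c<\kappa_q$, and let $(w_n)$ be independent Brownian motions. By Proposition \ref{prop:conv}, the equation
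\[
du=(\partial_xu+B_\mu u-cu)\,dt+\sum_{n\ge1}g_n\,dw_n
\]
has an invariant measure on $L^q(\T)$ whenever $(\sum|g_n|^2)^{1/2}\in L^q(\T)$. Without the noise, its solution operators grow exponentially on the same space.

\section{Comparison}\label{sec:comp}

For maximal regularity, the $\g$-theory and the $L^p$-theory agree on all UMD spaces \cite{NVW,We01}. For stability, under (H), they agree only on Hilbert spaces. The table lists the least order $\alpha$ for which $\g$-stability implies $\omega_\alpha(S)<0$, as given by Theorems \ref{thm:hilbert} and \ref{thm:loss}.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|}
\hline
space & least order\\ \hline
$\ell^q$, $L^q(0,1)$, Schatten class $S^q$ \ ($1\le q<\infty$) & $|\frac1q-\frac12|$\\ \hline
$L^r(0,1;L^q(0,1))$, $B^s_{q,r}(\R^d)$ \ ($1<q,r<\infty$) & $\frac1{\min\{q,r,2\}}-\frac1{\max\{q,r,2\}}$\\ \hline
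$\ell^2(E)$, with $E$ $K$-convex and $\delta_E>0$ & $\delta_E$\\ \hline
$\ell^2(E)$, with $E$ not Hilbertian and $\delta_E=0$ & every $\alpha>0$ works, but $\alpha=0$ does not\\ \hline
\end{tabular}
\end{center}
\medskip

The closest earlier counterexample is Arendt's dilation semigroup on $L^p(1,\infty)\cap L^q(1,\infty)$ \cite{Ar}, which Weis and Wrobel \cite{WW} used to test the sharpness of their estimates. It is positive, so its resolvent is $R$-bounded on every closed half-plane to the right of the spectral bound. For $2<q<\infty$ the space $L^2\cap L^q$ is isomorphic to $L^q(0,1)$, and the example can be moved there; see \cite[Section 5.2]{ABHN}. The case $X=L^q(0,1)$ with $1<q<\infty$ can thus be extracted from known material, and we claim no novelty for it. What is new in Theorems \ref{thm:hilbert} and \ref{thm:loss} is that the obstruction is found on each given space satisfying their hypotheses, using nothing but its type and cotype. The sufficiency parts of both theorems are the results of \cite{Ge,Pr} and \cite{Ne,WW}.

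On $L^q$-spaces, positivity does give a resolvent criterion for exponential stability, by Weis's theorem \cite{We95}. Theorem \ref{thm:circle} shows that positivity cannot be traded for a bound on the size of the resolvent kernel: there, the whole resolvent on a half-plane is dominated by one positive operator of rank one.

Two limitations should be noted. Some hypothesis such as (H) is necessary, since every $C_0$-semigroup on $\ell^\infty$ has a bounded generator \cite{Lo}. Also, while Theorem \ref{thm:hilbert} covers all spaces satisfying (H), Theorem \ref{thm:loss} omits those that are not $K$-convex and have $q_X>2$. For them, \eqref{eq:half} and Proposition \ref{prop:upper} place the least order between $\frac12$ and $1-\frac1{q_X}$, and we have not determined its value.

\end{document}
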